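\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\n}{\boldsymbol n}
\newcommand{\ii}{\mathrm i}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Undecidability of Perturbed Multiple Orthogonality]{The Existence of Geronimus-Perturbed\\ Multiple Orthogonality is Undecidable}
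\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of measures is perfect when its multiple orthogonal polynomials exist at every multi-index. The known criteria for a Geronimus perturbation to be perfect ask that infinitely many $\tau$-determinants be nonzero. We prove that no algorithm can replace these criteria. For every recursively enumerable set $S$ of positive integers, we construct a multiple Laguerre system with algebraic parameters whose one-step Geronimus perturbation with mass $1/M$ is perfect exactly when $M\notin S$. The same holds for a perfect system of positive elementary weights on the real line, to which the mass $1/M$ is added at the origin. The number of weights does not depend on $S$. On the step line, the existence problem is shown to contain the Skolem problem. As a case study, we show that it is decidable for Jacobi--Pi\~neiro weights with an endpoint mass.
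\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Multiple orthogonal polynomials share their orthogonality conditions among several measures. They come from Hermite--Pad\'e approximation, and they are used in number theory, random matrix theory and integrable systems; see \cite{NS,DK}. Unlike ordinary orthogonal polynomials, they may fail to exist even when all the measures are positive. Mahler \cite{Mahler} called a system \emph{perfect} when no such failure occurs at any multi-index, and recognizing perfect systems has been a basic problem of the subject ever since.

The known answers are sufficient conditions. Angelesco systems and AT systems are perfect \cite{NS}, and so are the classical families \cite{VC,ABV}. Fidalgo Prieto and L\'opez Lagomasino proved that all Nikishin systems are perfect \cite{FL}. Small changes to these systems already raise delicate questions, as the recent work of Kozhan on partial Christoffel transforms of Nikishin systems shows \cite{Kozhan}.

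The simplest changes are the rational ones. A Christoffel perturbation multiplies the measures by a polynomial. A Geronimus perturbation inverts this operation, and leaves free some masses at the zeros of the polynomial \cite{Geronimus,Zhedanov}. Ma\~nas and Rojas studied Christoffel, Geronimus and Uvarov perturbations by matrix polynomials for mixed multiple orthogonality on the step line \cite{MR1,MR2,MR3}. In \cite{MR2} they characterize the existence of the Geronimus-perturbed orthogonality by the nonvanishing of a sequence of $\tau$-determinants. Kozhan and Vaktn\"as obtained a determinantal criterion at general multi-indices for scalar rational perturbations of each measure \cite{KV}. Their examples include a pair of Laguerre weights with a mass at the origin. Ma\~nas extended such criteria to bilateral perturbations on algebraic supports \cite{Manas}.

Each of these criteria tests one multi-index at a time. To know that the perturbed orthogonality exists, one still has to exclude a zero among infinitely many determinants. It is natural to ask for a finite test, at least when the original system is classical and the perturbation has degree one.

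In this paper we prove that there is no such test. More precisely, the set of masses that destroy perfectness can be as complicated as a set defined by an algorithmic search can be. Let $S$ be any recursively enumerable set of positive integers.
\begin{itemize}
\item There is a multiple Laguerre system of the second kind, with complex algebraic parameters, whose Geronimus perturbation by $R(x)=xI_p$ with mass $1/M$ is perfect if and only if $M\notin S$ (Theorem \ref{thm:main}).
\item There is a perfect system of positive elementary weights $w_1,\dots,w_p$ on $\R$ such that the positive measures $w_j\d x+M^{-1}\delta_0$ form a perfect system if and only if $M\notin S$ (Theorem \ref{thm:positive}).
\end{itemize}
Taking for $S$ the halting set, we find that perfectness is undecidable for one fixed system of weights, with the mass as the only input. These theorems concern the whole lattice of multi-indices. On the step line we prove less: a decision procedure there would solve the Skolem problem (Proposition \ref{prop:skolem}).

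The proof rests on the negative solution of Hilbert's tenth problem. The difficulty is that $\tau$-determinants cannot be prescribed freely, since they obey Hirota's bilinear equation \cite{DS}. Moreover, perfectness involves every multi-index, including those that an encoding does not use. For the Laguerre weights, $\tau$ is given by a single complete homogeneous symmetric polynomial in the parameters. We arrange the parameters in blocks of algebraic conjugates. On multi-indices that are constant on each block, the symmetric polynomial reproduces a given Diophantine polynomial. A Galois argument then shows that the remaining multi-indices give no new rational values.

Hilbert's tenth problem was recently applied to a different question on symmetric functions, their nonnegativity, by Debus and Schabert \cite{DebusSchabert}. We know of no earlier undecidability result for perfect systems.

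\subsection{Normal Multi-Indices and Perfect Systems}

We write $\N=\{1,2,\dots\}$ and $\N_0=\{0,1,\dots\}$. The Pochhammer symbol is $(a)_k$, and $[u^k]F$ is the coefficient of $u^k$ in a power series $F$.

Let $\mu=(\mu_1,\dots,\mu_p)$ be a row of complex measures on $\R$ with finite moments. This is the case $q=1$ of the $q\times p$ matrices of measures of \cite{MR2}, so our negative results apply a fortiori to the mixed setting. For $\n\in\N_0^p$ put $|\n|=n_1+\dots+n_p$. Let $H_{\n}(\mu)$ be the $|\n|\times|\n|$ matrix with entries $\int x^{i+k}\d\mu_j$. Its rows are labelled by the pairs $(j,i)$ with $0\le i<n_j$, and its columns by $0\le k<|\n|$.

\begin{Definition}
The multi-index $\n$ is normal for $\mu$ if $\det H_{\n}(\mu)\neq0$. The multi-index $\boldsymbol 0$ is always normal. The system $\mu$ is perfect if every multi-index is normal.
\end{Definition}

Normality is equivalent to the existence and uniqueness of the normalized multiple orthogonal polynomials of types I and II. We will use its failure in two equivalent forms, which correspond to the left and right kernels of $H_{\n}(\mu)$:
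\begin{enumerate}[(I)]
\item There are polynomials $A_j$, not all zero, with $\deg A_j<n_j$ and $\sum_j\int A_jx^k\d\mu_j=0$ for $0\le k<|\n|$.
\item There is a polynomial $B\ne0$ with $\deg B<|\n|$ and $\int x^iB\d\mu_j=0$ for all $j$ and $0\le i<n_j$.
\end{enumerate}

The step line consists of the multi-indices with $n_1\ge\dots\ge n_p\ge n_1-1$. Its normality is equivalent to the Gauss--Borel factorization of the moment matrix. Perfectness means that this factorization exists along every increasing lattice path from the origin.

A Geronimus perturbation of $\mu$ by a regular $p\times p$ matrix polynomial $R$ is a system $\check\mu$ with $\d\check\mu(x)R(x)=\d\mu(x)$. As in the case study of \cite{MR2}, we allow $\det R$ to vanish on the supports.

\subsection{Diophantine Sets and Hilbert Irreducibility}

We rely on two classical theorems. The first is due to Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat,Davis}. The uniform bounds follow by applying it to a universal recursively enumerable set; see \cite{Jones}.

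\begin{Theorem}\label{thm:DPRM}
There are integers $d,D_0\ge1$ with the following property. For every recursively enumerable set $S\subseteq\N$ there is $W\in\Z[y_1,\dots,y_d]$, of degree at most $D_0$, such that $M\in\N$ belongs to $S$ if and only if $W(M,y_2,\dots,y_d)=0$ for some $y_2,\dots,y_d\in\N_0$.
\end{Theorem}

Following Putnam \cite{Putnam}, we attach to $S$ the polynomial
\begin{equation}\label{eq:putnam}
P_S(y)\coloneqq y_1\big(W(y)^2-1\big).
\end{equation}
It has no constant term, and its degree is at most $D\coloneqq2D_0+1$. Its negative values on $\N_0^d$ are exactly the numbers $-M$ with $M\in S$.

The second is Hilbert's irreducibility theorem, in the following form \cite[Chapter 3]{Serre}.

\begin{Theorem}\label{thm:HIT}
Let $f\in\Q[V_0,\dots,V_d][z]$ be monic and separable in $z$, with Galois group $G$ over $\Q(V_0,\dots,V_d)$. The rational points at which the specialized polynomial is separable and has Galois group $G$, as a permutation group of the roots, are dense in $\R^{d+1}$.
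\end{Theorem}

\section{Geronimus Perturbations with a Single Mass}

In this section we compute the $\tau$-determinants of two classical families in closed form. The perturbed weights are multiple analogues of the Laguerre and Jacobi weights with an endpoint mass \cite{Koornwinder}. We encode type I forms by partial fractions, as is done in the contour integral representations of \cite{BK}.

\subsection{A Residue Computation}

\begin{Lemma}\label{lem:residue}
Let $K,\nu\in\N$ and $m\in\C$, and let $\Phi$ be a monic polynomial of degree $\nu$. Let $\eta_1,\eta_2,\ldots\in\C$ satisfy $\Phi(\eta_l)\ne0$, and put $\Omega_r(s)=\prod_{l=1}^r(s-\eta_l)$. Denote by $h$ the coefficient of $s^{-1}$ in the expansion of $\Omega_{K+\nu-1}/\Phi$ at infinity. For polynomials $T$ with $\deg T<\nu$, define
\[
I_k(T)\coloneqq\sum_{\Phi(\xi)=0}\Res_{s=\xi}\frac{T(s)}{\Phi(s)}\left(\frac1{\Omega_{K+k}(s)}+m\,\delta_{k,0}\right).
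\]
Then the system $I_0(T)=\dots=I_{\nu-1}(T)=0$ has a nonzero solution if and only if $1+mh=0$.
\end{Lemma}

\begin{proof}
Put $\Omega=\Omega_{K+\nu-1}$. Let
\[
U=\sum_{r=1}^{K+\nu-1}d_r\,\Omega_{r-1}
\]
be the Newton interpolant of $T/\Phi$ at the zeros of $\Omega$, counted with multiplicity. The divided difference $d_r$ is the sum of the residues of $T/(\Phi\Omega_r)$ at the zeros of $\Omega_r$. This function is $O(s^{-2})$ at infinity, so all its residues add up to zero. Hence
\[
I_k(T)=-d_{K+k}+m\,t\,\delta_{k,0},\qquad 0\le k<\nu,
\]
where $t$ is the coefficient of $s^{\nu-1}$ in $T$.

Thus $I_1(T)=\dots=I_{\nu-1}(T)=0$ if and only if $\deg U<K$. In that case $T-U\Phi$ is divisible by $\Omega$ and has degree at most $\deg\Omega$, so $T-U\Phi=-d_K\Omega$. It follows that $T$ is a constant multiple of the remainder $T_0$ in the division $\Omega=Q\Phi+T_0$.

Conversely, $T_0\ne0$ because $\Omega$ and $\Phi$ are coprime, and $Q$ is monic of degree $K-1$. For $T=T_0$ we have $U=-Q$. Therefore $I_k(T_0)=0$ for $1\le k<\nu$, and $d_K=-1$. Finally, $T_0/\Phi=\Omega/\Phi-Q=hs^{-1}+O(s^{-2})$ gives $t=h$. Hence $I_0(T_0)=1+mh$.
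\end{proof}

\subsection{Laguerre Weights}

Let $c_1,\dots,c_p$ be distinct complex numbers with $\Re c_j\neq0$, and put $\varepsilon_j=\sgn\Re c_j$. Let $\Delta_j$ be the half-line $\varepsilon_jx\ge0$. For $K\in\N$ consider the measures
\[
\d\lambda^{(K)}_j(x)\coloneqq\varepsilon_j\frac{x^{K-1}}{(K-1)!}\,e^{-c_jx}\d x\quad\text{on }\Delta_j .
\]
These are the multiple Laguerre weights of the second kind \cite{VC,ABV}, each placed on the half-line where it decays. For either sign of $\varepsilon_j$ their moments are
\[
\int x^k\d\lambda_j^{(K)}=\frac{(K)_k}{c_j^{K+k}} .
\]
For $m\in\C$ define
\begin{equation}\label{eq:perturbed}
\check\mu_j\coloneqq\lambda_j^{(K)}+m\,\delta_0,\qquad j\in\{1,\dots,p\}.
\end{equation}
Since $x\check\mu_j=K\lambda_j^{(K+1)}$, the system $\check\mu$ is a Geronimus perturbation of the Laguerre system $K\lambda^{(K+1)}$ by $R(x)=xI_p$.

\begin{Definition}
For $\n\in\N_0^p$ we put
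\[
F_{\n}(u)\coloneqq\prod_{j=1}^p(1-c_ju)^{-n_j},\qquad h_K(\n)\coloneqq[u^K]F_{\n}(u).
\]
\end{Definition}

Thus $h_K(\n)$ is the complete homogeneous symmetric polynomial of degree $K$, evaluated at the list in which $c_j$ appears $n_j$ times.

\begin{Proposition}\label{prop:tau}
The system $\lambda^{(K)}$ is perfect for every $K\in\N$. For the perturbation \eqref{eq:perturbed},
\begin{equation}\label{eq:tau}
\tau_{\n}\coloneqq\frac{\det H_{\n}(\check\mu)}{\det H_{\n}(\lambda^{(K)})}=1+m\,h_K(\n).
\end{equation}
\end{Proposition}

\begin{proof}
Let $\nu=|\n|\ge1$ and $\Phi(s)=\prod_j(s-c_j)^{n_j}$, and take all $\eta_l=0$. The formula for the moments gives
\[
\int x^i\,x^k\d\check\mu_j=(K)_k\left(-\frac{\mathrm d}{\mathrm ds}\right)^{i}\big(s^{-K-k}+m\,\delta_{k,0}\big)\Big|_{s=c_j}.
\]
The vectors of polynomials $A_j=\sum_{i<n_j}a_{j,i}x^i$ correspond bijectively to the polynomials $T$ of degree less than $\nu$ through
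\[
\frac{T(s)}{\Phi(s)}=\sum_{j,i}\frac{(-1)^i\,i!\,a_{j,i}}{(s-c_j)^{i+1}} .
\]
Under this correspondence, $\sum_j\int A_jx^k\d\check\mu_j=(K)_kI_k(T)$. Moreover, $\Omega_{K+\nu-1}/\Phi=s^{K-1}F_{\n}(1/s)$, so $h=h_K(\n)$.

By (I) and Lemma \ref{lem:residue}, $\n$ is normal for $\check\mu$ if and only if $1+mh_K(\n)\ne0$. The case $m=0$ shows that $\lambda^{(K)}$ is perfect. The mass changes $H_{\n}$ by a matrix of rank at most one, so $\tau_{\n}$ is an affine function of $m$. It equals $1$ at $m=0$ and has the same zeros as $1+mh_K(\n)$. This proves \eqref{eq:tau}.
\end{proof}

\subsection{Case Study: Jacobi--Pi\~neiro Weights with an Endpoint Mass}

For some families, the growth of $\tau_{\n}$ reduces the existence problem to a finite computation. Let $\Re\alpha_j>-1$, with $\alpha_i-\alpha_j\notin\Z$ for $i\ne j$. Consider on $[0,1]$ the measures
\begin{equation}\label{eq:JP}
x^{\alpha_j}\frac{(1-x)^{K-1}}{(K-1)!}\d x+m\,\delta_1,\qquad j\in\{1,\dots,p\}.
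\end{equation}
They form a Geronimus perturbation of a Jacobi--Pi\~neiro system by $R(x)=(1-x)I_p$.

\begin{Proposition}\label{prop:tame}
For every $m\in\C$, only finitely many multi-indices fail to be normal for \eqref{eq:JP}. The same holds for \eqref{eq:perturbed} when all $\Re c_j>0$. In both cases, perfectness is decidable when the parameters and the mass are algebraic.
\end{Proposition}

\begin{proof}
The case $m=0$ will be clear from the criterion below, so only $m\ne0$ needs an estimate.

The integral of $x^i(1-x)^k$ against the $j$-th measure in \eqref{eq:JP} is the value at $s=\alpha_j+i$ of
\[
(K)_k\left(\frac1{(s+1)_{K+k}}+m\,\delta_{k,0}\right).
\]
We apply Lemma \ref{lem:residue} with $\nu=|\n|$, $\eta_l=-l$ and $\Phi(s)=\prod_j\prod_{i<n_j}(s-\alpha_j-i)$, writing $T/\Phi=\sum a_{j,i}/(s-\alpha_j-i)$. It shows that $\n$ is normal if and only if $1+mh\ne0$, where
\[
h=[u^K]\exp\sum_{r\ge1}t_ru^r,\qquad
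r\,t_r=\sum_{\Phi(\xi)=0}\xi^r-\sum_{l=1}^{K+\nu-1}(-l)^r .
\]
Here $\Re t_1\ge\nu(\nu-1)/2$ and $t_r=O(\nu^{r+1})$. Hence $h=t_1^K/K!+O(\nu^{2K-1})$, and $|h|\to\infty$ as $\nu\to\infty$.

For \eqref{eq:perturbed} we have $rt_r=\sum_jn_jc_j^r$. Then $\Re t_1\ge\nu\min_j\Re c_j$ and $t_r=O(\nu)$. So $h_K(\n)=t_1^K/K!+O(\nu^{K-1})$ is again unbounded in modulus, uniformly as $\nu\to\infty$.

All the implied constants can be computed from the parameters. It therefore suffices to test a computable finite list of algebraic numbers for vanishing.
\end{proof}

\section{Diophantine Equations as \texorpdfstring{$\tau$}{tau}-Determinants}

We now allow the parameters $c_j$ to lie on both sides of the imaginary axis. Our aim is to choose them so that the rational values of $h_K$ are exactly the values of a given polynomial.

\subsection{Polynomials as Taylor Coefficients}

The first step is a substitution of Kronecker type.

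\begin{Lemma}\label{lem:coefficient}
Given $d\ge1$ and $D\ge2$, there is an even integer $K\geq2$ with the following property. For every $P\in\Q[y_1,\dots,y_d]$ with $\deg P\le D$ and $P(0)=0$, there are $\psi_1,\dots,\psi_d\in u\Q[u]$ such that
\[
[u^K]\exp\big(y_1\psi_1(u)+\dots+y_d\psi_d(u)\big)=P(y_1,\dots,y_d).
\]
\end{Lemma}

\begin{proof}
Write each monomial of degree $r\in\{1,\dots,D\}$ in one fixed way as $\omega=y_{i_1}\cdots y_{i_r}$. Give it $r$ \emph{slots} $(\omega,1),\dots,(\omega,r)$. To the slots with $a<r$ assign numbers $\gamma_{\omega,a}$ which are powers of $D+1$, all distinct as $\omega$ and $a$ vary. Put $\gamma_{\omega,r}=-\sum_{a<r}\gamma_{\omega,a}$. Let $\Gamma=\max|\gamma_{\omega,a}|$, choose an integer $\Lambda>D(D+1)\Gamma$, and set
\[
K=D!\,\Lambda,\qquad s_{\omega,a}=\frac K{\deg\omega}+\gamma_{\omega,a}.
\]
Then $K$ is even, and each $s_{\omega,a}$ is an integer greater than $K/(D+1)$. Also, $\sum_as_{\omega,a}=K$ for each $\omega$.

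We claim that these are the only ways of writing $K$ as a sum of the $s_{\omega,a}$. Suppose that $\sum e_{\omega,a}s_{\omega,a}=K$ with $e_{\omega,a}\in\N_0$. Then $\sum e_{\omega,a}\le D$. The number $\sum e_{\omega,a}\gamma_{\omega,a}$ is a multiple of $\Lambda$, and its modulus is at most $D\Gamma<\Lambda$. So it vanishes, that is,
\[
\sum_\omega\ \sum_{a<\deg\omega}\big(e_{\omega,a}-e_{\omega,\deg\omega}\big)\gamma_{\omega,a}=0 .
\]
This is a relation among distinct powers of $D+1$ with integer coefficients of modulus at most $D$. All the coefficients must therefore vanish. Thus $e_{\omega,a}=e_\omega$ does not depend on $a$. The original equation becomes $\sum_\omega e_\omega=1$, which proves the claim.

Let $\kappa_{\omega,1}$ be the coefficient of $\omega$ in $P$, and let $\kappa_{\omega,a}=1$ for $a>1$. Define $\psi_i$ as the sum of $\kappa_{\omega,a}u^{s_{\omega,a}}$ over the slots with $i_a=i$. Then
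\[
\exp\sum_iy_i\psi_i(u)=\prod_{(\omega,a)}\exp\big(\kappa_{\omega,a}\,y_{i_a}u^{s_{\omega,a}}\big).
\]
By the claim, the coefficient of $u^K$ is $\sum_\omega\kappa_{\omega,1}\omega=P$.
\end{proof}

\subsection{Blocks of Conjugate Parameters}

From now on $K$ is as in Lemma \ref{lem:coefficient}, and
\[
N\coloneqq3K+1,\qquad p\coloneqq(d+1)N .
\]
The Laguerre parameters will be the roots of $d+1$ rational polynomials of degree $N$. The polynomial $f_0$ below does not contribute to the encoding. It provides the two dominant weights needed for Theorem \ref{thm:positive}.

\begin{Lemma}\label{lem:blocks}
Let $\psi_1,\dots,\psi_d\in u\Q[u]$ and $\psi_0=0$. There are monic polynomials $f_0,\dots,f_d\in\Q[z]$ of degree $N$ such that:
\begin{enumerate}[(a)]
\item $u^Nf_i(1/u)\equiv\exp(-\psi_i(u))\pmod{u^{K+1}}$ for each $i$.
\item The product $f_0\cdots f_d$ has $p$ distinct roots. Its Galois group over $\Q$ is the full product $\mathfrak S_N^{d+1}$ of the symmetric groups on the roots of the factors.
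\item The polynomial $f_0$ has simple real roots $c_-<0<c_+$, and every other root $c$ of $f_0\cdots f_d$ satisfies $|\Re c|>\max(|c_-|,c_+)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $i\ge1$ let $g_i$ be the Taylor polynomial of degree at most $K$ of $\exp(-\psi_i)$, and put $G_i(z)=z^Ng_i(1/z)$. Put $G_0(z)=z^N-z^2$. We look for
\[
f_i(z)=G_i(z)+U_iz+V_i .
\]
Since $N-2>K$, property (a) holds for all $U_i$ and $V_i$.

Property (c) defines an open set $\mathcal O$ of real parameters $(U,V)\in\R^{2d+2}$. To see that it is not empty, take $U=0$. Since $N$ is odd, $\Im G_i(\ii t)$ is a nonzero polynomial in the real variable $t$. So for $i\geq1$ we can fix a real $V_i$ such that $f_i$ has no root on the imaginary axis. Now let $V_0=\epsilon^2$ with $\epsilon\to0^+$. The polynomial $z^N-z^2+\epsilon^2$ has two simple real roots $\pm\epsilon(1+o(1))$. Its other roots tend to the $(N-2)$-th roots of unity, which are off the imaginary axis because $N-2$ is odd. Hence (c) holds for small $\epsilon$.

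For (b) we use the classical argument for Morse polynomials; cf.\ \cite[\S4.4]{Serre}. Except for finitely many values of $U_i$, the polynomial $G_i(z)+U_iz$ has $N-1$ simple critical points $z_a$, which are locally holomorphic in $U_i$. The critical values $v_a=G_i(z_a)+U_iz_a$ satisfy $\mathrm dv_a/\mathrm dU_i=z_a$, so no two of them coincide identically. Thus $\prod_{a<b}(v_a-v_b)^2$, which is a polynomial in $U_i$, is not zero. Except for finitely many $U_i$, the critical values are therefore distinct.

For such a $U_i$, the monodromy group of $f_i$ in the variable $V_i$ is generated by transpositions. It is transitive because $f_i$ is irreducible in $\C[z,V_i]$. Hence it is $\mathfrak S_N$.

Choose a rational vector $U$ in the projection of $\mathcal O$, avoiding the exceptional values. The variables $V_i$ are independent, so $f_0\cdots f_d$ has Galois group $\mathfrak S_N^{d+1}$ over $\C(V_0,\dots,V_d)$, and hence over $\Q(V_0,\dots,V_d)$. Theorem \ref{thm:HIT} gives a rational $V$ with $(U,V)\in\mathcal O$ for which (b) holds.
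\end{proof}

Let $c_1,\dots,c_p$ be the roots of $f_0\cdots f_d$. By (b) and (c) they are distinct and lie off the imaginary axis.

\begin{Definition}
The $i$-th block is the set $\mathcal B_i$ of indices $j$ with $f_i(c_j)=0$. For $y=(y_0,\dots,y_d)\in\N_0^{d+1}$, we denote by $\n(y)$ the multi-index with $n_j=y_i$ for all $j\in\mathcal B_i$.
\end{Definition}

Since $\prod_{j\in\mathcal B_i}(1-c_ju)=u^Nf_i(1/u)$, the series $F_{\n(y)}$ has rational coefficients. By (a),
\begin{equation}\label{eq:constant}
F_{\n(y)}(u)\equiv\exp\big(y_1\psi_1(u)+\dots+y_d\psi_d(u)\big)\pmod{u^{K+1}} .
\end{equation}

\subsection{The Remaining Multi-Indices}

The following statement controls all the multi-indices that are not constant on the blocks.

\begin{Proposition}\label{prop:rational}
Let $\n\in\N_0^p$. If $h_K(\n)$ is rational, then $h_K(\n)=h_K(\n(y))$ for some $y\in\N_0^{d+1}$.
\end{Proposition}

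\begin{proof}
Call a pair $\{a,b\}$ \emph{unequal} if $a$ and $b$ lie in the same block and $n_a\ne n_b$. We first show that there cannot be $K$ disjoint unequal pairs.

Suppose that $\{a_r,b_r\}$, $1\le r\le K$, are such pairs. By (b), the Galois group contains the transposition $\sigma_r$ that exchanges $c_{a_r}$ and $c_{b_r}$ and fixes all the other roots. Let the group act on power series coefficientwise. Write $F_{\n}=F_*E_1\cdots E_K$, where
\[
E_r=(1-c_{a_r}u)^{-n_{a_r}}(1-c_{b_r}u)^{-n_{b_r}}
\]
and $F_*$ collects the remaining factors. The transposition $\sigma_r$ fixes $F_*$ and every $E_l$ with $l\ne r$. Moreover,
\[
E_r-\sigma_rE_r=(n_{a_r}-n_{b_r})(c_{a_r}-c_{b_r})\,u+O(u^2).
\]
Therefore $(1-\sigma_1)\cdots(1-\sigma_K)F_{\n}=F_*\prod_r(E_r-\sigma_rE_r)$. Taking the coefficient of $u^K$, we obtain
\[
(1-\sigma_1)\cdots(1-\sigma_K)\,h_K(\n)=\prod_{r=1}^K(n_{a_r}-n_{b_r})(c_{a_r}-c_{b_r})\ne0 .
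\]
The left side vanishes because $h_K(\n)$ is rational. This is a contradiction.

Now take a maximal family of disjoint unequal pairs, and let $J$ be its union. Then $|J|\le2K-2<N$. By maximality, $n_j$ has a constant value $y_i\in\N_0$ on each of the nonempty sets $\mathcal B_i\setminus J$. Hence
\[
F_{\n}(u)=F_{\n(y)}(u)\prod_{j\in J}(1-c_ju)^{e_j}
\]
for some integers $e_j$. It follows that $h_K(\n)=Q\big((c_j)_{j\in J}\big)$, where $Q$ is a polynomial with rational coefficients and degree at most $K$. The constant term of $Q$ is $h_K(\n(y))$.

Adjoin the numbers $c_j$, $j\in J$, to $\Q$ one at a time. By (b), each has degree at least $N-|J|>K$ over the field generated by the preceding ones. So the monomials in these numbers with all exponents at most $K$ are linearly independent over $\Q$. Since $h_K(\n)$ is rational, $Q$ must be constant. Thus $h_K(\n)=h_K(\n(y))$.
\end{proof}

\begin{Corollary}\label{cor:values}
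Let $P\in\Q[y_1,\dots,y_d]$ have degree at most $D$ and no constant term. Choose $\psi_i$ by Lemma \ref{lem:coefficient} and $c_j$ by Lemma \ref{lem:blocks}. Then
\[
h_K(\n(y))=P(y_1,\dots,y_d)\quad\text{for all }y\in\N_0^{d+1},
\qquad h_K(\N_0^p)\cap\Q=P(\N_0^d).
\]
\end{Corollary}

\begin{proof}
The first identity follows from \eqref{eq:constant} and Lemma \ref{lem:coefficient}. The second follows from the first and Proposition \ref{prop:rational}.
\end{proof}

\section{On the Undecidability of Perturbed Orthogonality}

We take $d$ and $D=2D_0+1$ from Theorem \ref{thm:DPRM}. The even integer $K$ and the number of weights $p$ are then absolute constants.

\subsection{Perturbations of a Classical System}

\begin{Theorem}\label{thm:main}
For every recursively enumerable set $S\subseteq\N$ there are distinct algebraic numbers $c_1,\dots,c_p$, off the imaginary axis, with the following properties.
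\begin{enumerate}[(i)]
\item The multiple Laguerre system $K\lambda^{(K+1)}$ is perfect.
\item For every rational $m>0$, its Geronimus perturbation
\[
\check\mu_j=\lambda^{(K)}_j+m\,\delta_0,\qquad j\in\{1,\dots,p\},
\]
is perfect if and only if $1/m\notin S$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Apply Corollary \ref{cor:values} to the polynomial $P_S$ in \eqref{eq:putnam}. Part (i) is contained in Proposition \ref{prop:tau}. By \eqref{eq:tau}, $\check\mu$ fails to be perfect if and only if $h_K(\n)=-1/m$ for some $\n$. Since $-1/m$ is rational, this happens if and only if $-1/m\in P_S(\N_0^d)$. The negative elements of this set are exactly the numbers $-M$ with $M\in S$.
\end{proof}

\subsection{Positive Weights and Positive Masses}

For a single positive measure with infinite support, adding a positive mass never destroys orthogonality. The measures in Theorem \ref{thm:main} are complex, so one might hope that positivity makes the problem tractable. It does not.

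Keep the parameters of Theorem \ref{thm:main}, with $c_\pm$ as in Lemma \ref{lem:blocks}. Let $\rho(x)=e^{-c_+x}$ for $x\ge0$ and $\rho(x)=e^{-c_-x}$ for $x<0$.

\begin{Definition}
For $x\in\R$ and $j\in\{1,\dots,p\}$ we put
\[
w_j(x)\coloneqq\frac{|x|^{K-1}}{(3+2\pi^2)(K-1)!}
\Big[\big(\Re e^{-c_jx}+\pi\Im e^{-c_jx}\big)\mathbf 1_{\Delta_j}(x)+(1+\pi^2)\rho(x)\Big].
\]
\end{Definition}

\begin{Theorem}\label{thm:positive}
Let $S\subseteq\N$ be recursively enumerable. The weights $w_j$ are continuous on $\R$, strictly positive for $x\ne0$, and have finite moments. They have the following properties.
\begin{enumerate}[(i)]
\item The systems $(w_j\d x)_{j=1}^p$ and $(x^2w_j\d x)_{j=1}^p$ are perfect.
\item For every rational $m>0$, the system of positive measures
\[
w_j(x)\d x+m\,\delta_0,\qquad j\in\{1,\dots,p\},
\]
is perfect if and only if $1/m\notin S$.
\end{enumerate}
The system in (ii) is a Geronimus perturbation of $(x^2w_j\d x)_{j=1}^p$ by $R(x)=x^2I_p$.
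\end{Theorem}

\begin{proof}
By Lemma \ref{lem:blocks}(c), $|e^{-c_jx}|\le\rho(x)$ on $\Delta_j$. Also, $|\Re z+\pi\Im z|\le\sqrt{1+\pi^2}\,|z|$ for all $z\in\C$, and $\sqrt{1+\pi^2}<1+\pi^2$. This gives positivity. Continuity and the finiteness of the moments are clear.

Let $\bar\jmath$ be the index with $c_{\bar\jmath}=\overline{c_j}$. It lies in the same block as $j$. Denote by $+$ and $-$ the indices of $c_+$ and $c_-$, which lie in $\mathcal B_0$. For a row of measures $\mu$ and $\theta\in\C$, define a new row $\mu^\theta$ by
\[
\mu^\theta_j\coloneqq\frac{\mu_j+\mu_{\bar\jmath}}2+\theta\,\frac{\mu_j-\mu_{\bar\jmath}}{2\ii}+(1+\theta^2)(\mu_++\mu_-).
\]
At $\theta=\ii$ we recover $\mu^{\ii}=\mu$. Suppose that $\mu$ has algebraic moments and is perfect. Then, for each $\n$, the determinant $\det H_{\n}(\mu^\theta)$ is a polynomial in $\theta$ with algebraic coefficients that does not vanish at $\theta=\ii$. Since $\pi$ is transcendental, it does not vanish at $\theta=\pi$ either. We have shown that
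\begin{equation}\label{eq:transfer}
\mu\text{ perfect, with algebraic moments}\quad\Longrightarrow\quad\mu^\pi\text{ perfect}.
\end{equation}

Since $K$ is even, $\varepsilon_jx^{K-1}=|x|^{K-1}$ on $\Delta_j$. For rational $m\ge0$ and $\check\mu$ as in \eqref{eq:perturbed}, we therefore have
\[
\check\mu_j^\pi=(3+2\pi^2)\big(w_j\d x+m\,\delta_0\big).
\]
Apply \eqref{eq:transfer} to the perfect systems $\lambda^{(K)}$ and $x^2\lambda^{(K)}=K(K+1)\lambda^{(K+2)}$. This gives (i). If $m>0$ and $1/m\notin S$, then $\check\mu$ is perfect by Theorem \ref{thm:main}, and so is $\check\mu^\pi$.

Finally, let $1/m\in S$. Choose $y_1,\dots,y_d\in\N_0$ with $P_S(y_1,\dots,y_d)=-1/m$. Take $y_0\ge\max_{i\geq1}y_i$ and $\n=\n(y)$. By Corollary \ref{cor:values} and \eqref{eq:tau}, $\n$ is not normal for $\check\mu$. Let $B$ be a polynomial as in (II) for $\check\mu$ and $\n$. The measure $\check\mu_j^\pi$ is a linear combination of $\check\mu_j$, $\check\mu_{\bar\jmath}$, $\check\mu_+$ and $\check\mu_-$, and
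\[
n_{\bar\jmath}=n_j\le y_0=n_+=n_- .
\]
Hence $\int x^iB\d\check\mu_j^\pi=0$ for $0\le i<n_j$. Thus $\n$ is not normal for $\check\mu^\pi$.
\end{proof}

\subsection{Consequences for Existence Criteria}

For algebraic parameters, the set of $M\in\N$ for which $\lambda^{(K)}+M^{-1}\delta_0$ is not perfect is recursively enumerable, because one can search for a vanishing $\tau$-determinant. Theorem \ref{thm:main} shows that this is the only restriction on that set. For example, it can be the set of primes. The halting set gives the following.

\begin{Corollary}\label{cor:undecidable}
There are a fixed multiple Laguerre system with algebraic parameters, and a fixed perfect system of positive weights, for which the perturbations with mass $1/M$ in Theorems \ref{thm:main} and \ref{thm:positive} satisfy:
\begin{enumerate}[(i)]
\item No algorithm decides, given $M\in\N$, whether the perturbed system is perfect. The set of $M$ for which it is perfect is $\Pi_1^0$-complete.
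\item There is no computable function $b$ such that normality of all $\n$ with $|\n|\le b(M)$ implies perfectness.
\item If ZFC is consistent, then for some $M$ the perturbed system is perfect, but ZFC does not prove that it is.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $S$ be the halting set. Part (i) is immediate. The normality of a given $\n$ is decidable, because $\det H_{\n}$ is, up to a nonzero factor, a computable polynomial in $\pi$ with algebraic coefficients. So a function $b$ as in (ii) would contradict (i).

For (iii), a failure of perfectness is certified by a finite computation. If ZFC is consistent, it can therefore prove perfectness only for $M\notin S$. The set of $M$ for which it does so is recursively enumerable. Hence it is not the whole complement of $S$.
\end{proof}

\subsection{The Step Line}

For the Laguerre systems above, step-line existence is decidable. Indeed, on each residue class of $|\n|$ modulo $p$, the determinant \eqref{eq:tau} is a polynomial in $|\n|$ with algebraic coefficients.

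For general Geronimus perturbations, the step-line problem contains the Skolem problem. This asks whether a given rational linear recurrence sequence has a zero term \cite{OW}, and its decidability is, to our knowledge, open. Here we work with moment functionals and use the dual basis construction of Maroni \cite{Maroni}.

An instance of the Skolem problem can be brought to the form
\begin{equation}\label{eq:LRS}
v_{n-1}+a_0v_n+\dots+a_rv_{n+r}=0\quad(n\in\N_0),\qquad v_{-1}=-1,
\end{equation}
with $r\ge1$, $a_r\ne0$ and rational data. To do so, one inspects and discards finitely many initial terms and rescales. If necessary, one also multiplies the characteristic polynomial by $z-1$.

\begin{Proposition}\label{prop:skolem}
Given \eqref{eq:LRS}, there is a system of $r$ moment functionals with rational moments, normal on the step line and with constant recurrence coefficients, having the following property. Its Geronimus perturbation by $R(x)=xI_r$ with $\check\mu_j(1)=v_{j-1}$ is normal on the whole step line if and only if $v_n\ne0$ for all $n\in\N_0$.
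\end{Proposition}

\begin{proof}
Define monic polynomials by $B_0=1$ and $xB_n=B_{n+1}+\sum_{k=0}^ra_kB_{n-k}$, with $B_n=0$ for $n<0$. Let $\ell_n$ be the dual functionals, so that $\ell_n(B_k)=\delta_{n,k}$, and put $\mu_j=\ell_{j-1}$ for $1\le j\le r$. Then $x\ell_n=\ell_{n-1}+\sum_ka_k\ell_{n+k}$, with $\ell_{-1}=0$.

Let $A_0,\dots,A_{r-1}$ be the standard basis of $\Q^r$. With $A_{-1}=0$, define vector polynomials by
\[
xA_n=A_{n-1}+\sum_{k=0}^ra_kA_{n+k}.
\]
Then $\ell_n=\sum_jA_n^{(j)}\mu_j$. By induction, $A_0,\dots,A_n$ is a basis of the vector polynomials with the step-line degree bounds for $|\n|=n+1$. Since $\ell_k(B_l)=\delta_{k,l}$, the step line is normal for $\mu$.

Put $\check\ell_n=\sum_jA_n^{(j)}\check\mu_j$, so that $x\check\ell_n=\ell_n$. The recurrence for $A_n$ gives
\[
\check\ell_{n-1}(1)+\sum_{k=0}^ra_k\check\ell_{n+k}(1)=\ell_n(1)=\delta_{n,0}.
\]
Comparing with \eqref{eq:LRS} and the initial values, we get $\check\ell_n(1)=v_n$ for all $n\in\N_0$.

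Now pair $\check\ell_0,\dots,\check\ell_n$ with the basis $1,xB_0,\dots,xB_{n-1}$ of the polynomials of degree at most $n$. The entries are $\check\ell_k(1)=v_k$ and $\check\ell_k(xB_l)=\delta_{k,l}$, so the determinant is $\pm v_n$. Hence the step-line multi-index with $|\n|=n+1$ is normal for $\check\mu$ if and only if $v_n\ne0$.
\end{proof}

\section*{Conclusions and Outlook}

The existence of a Geronimus-perturbed multiple orthogonality is governed by the nonvanishing of its $\tau$-determinants. We have shown that, on the full lattice of multi-indices, this description cannot be turned into a decision procedure. The obstruction is already present for a classical system, a perturbation of degree one and a single mass. It persists for positive weights and positive masses. Consequently, any effective characterization of perfect systems has to restrict the class of weights, as the Angelesco, AT and Nikishin conditions do.

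Several questions remain. Our number of weights $p$ is very large, and we do not know whether perfectness is undecidable for two weights of a comparable kind. Our positive weights are supported on the whole line and involve the transcendental constant $\pi$. It would be interesting to have examples with compact support or with rational moments. Finally, we have not proved undecidability on the step line, where Proposition \ref{prop:skolem} only shows that a general algorithm would have to solve the Skolem problem.

\end{document}
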